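\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{myItem}[equation]{}

\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\One}{\mathbf 1}
\newcommand{\W}{\mathsf W}

\begin{document}

\title{An $E_0$-semigroup is not determined\\ by its ranges}
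\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An off-white noise on a cylinder generates the same $\sigma$-fields in all
uniformly rotating frames. For an explicit spectral density, its Arveson
system nevertheless determines the speed of rotation. Consequently,
$E_0$-semigroups having the same range at every instant need not be cocycle
conjugate. This happens in type III and in every type II$_n$, and there are
non-isomorphic black noises with the same $\sigma$-fields. We also construct
a continuous product of Hilbert spaces that is isomorphic to all its
translates but comes from no Arveson system. Thus, for continuous tensor
products, the Stone--von Neumann--Mackey theorem fails in both uniqueness
and existence.
\end{abstract}

\section*{Introduction}

A noise has two ingredients: a decomposition over time intervals, and a group
of time shifts. In linear theory the first determines the second. If a
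projection-valued measure on $\R$ is unitarily equivalent to all its
translates, then the translations are implemented by a continuous unitary
group, which is unique up to an automorphism of the measure (Stone, von
Neumann, Mackey). Both statements pass to Fock spaces. For a general
continuous tensor product, uniqueness becomes the following question.
\emph{Is an $E_0$-semigroup $\alpha$ of $\B(H)$ determined, up to cocycle
conjugacy, by its ranges $\alpha_t(\B(H))$?}

Many nonclassical examples are now known
\cite{Po,TV,Ts03,BS,IS,Li,Fl}. The principal invariants used to tell them
apart are the type, the index, Tsirelson's infinitesimal sequences of sets
\cite{Ts03}, the random sets of \cite{Ts03,Li}, and the types of local
algebras \cite{IS}. All of these depend on the ranges only. An affirmative
answer to the question is even stated by Liebscher, as the last assertion of
\cite[Cor.~7.7]{Li}.\footnote{%
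 We refer to the arXiv version; see Example \ref{exLi}. The other assertions
 of that corollary, which concern measurable structures, are not affected.}

We show that the answer is negative in every type except type I
(Theorem \ref{main}). The starting point is Tsirelson's description of
off-white noises \cite{Ts02}. Their past and future are independent up to an
equivalent change of measure, a property governed by the $W_2^{1/2}$
seminorm of $\ln W$, where $W$ is the spectral density. A shift of
frequencies changes neither this seminorm nor the $\sigma$-fields of the
process. But infinitely many such shifts, applied to independent components,
can change the Arveson system. In Sect.~2 we take the Gaussian field on the
cylinder with spectral density
\[
W(\lambda,k) = 1 + \frac{ |k|^{1/3} }{ |k| + \lambda^2 } \, ,
\qquad \lambda \in \R, \quad k \in \Z \setminus \{0\} \, ,
\]
observe it from a frame rotating with velocity $v$, and recover $|v|$ from
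the Arveson system. In Sect.~3 the same is done for a black noise, whose past
and future are exactly independent. In Sect.~4 we show that existence of
shifts fails as well.

Several tools are borrowed. The flips of Sect.~1 are due to Liebscher
\cite{Li}; our invariant is the weak limit of a product of many flips. The
use of finer and finer combs of intervals comes from \cite{Ts03}, and the
construction of a black noise as an inverse limit from Tsirelson and Vershik
\cite{TV}. Sect.~4 uses an idea of \cite{Ts08}: singularities placed at random
instants can prevent a symmetry of the classical part from extending to the
whole system.

\vspace{-3mm}
\hfill\hrulefill\hfill\mbox{}
\vspace{1mm}

A \emph{continuous product} is a family of separable Hilbert spaces $H_{s,t}$
(for real $s<t$) with associative unitary multiplications
$H_{r,s} \otimes H_{s,t} \to H_{r,t}$. An isomorphism is a multiplicative
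family of unitaries. The \emph{translates} of the product are the products
$(H_{s+u,t+u})$. An \emph{Arveson system} $E$ is a measurable family
$(E_t)_{t>0}$ of separable Hilbert spaces with measurable associative unitary
multiplications $E_s \otimes E_t \to E_{s+t}$. Its \emph{underlying}
continuous product is $H_{s,t} = E_{t-s}$. A \emph{unit} is a nonzero
measurable multiplicative section, and a \emph{morphism} $E \to F$ is a
multiplicative family of bounded operators $E_t \to F_t$. A system is of
type I if it is generated by its units, of type III if it has none, and of
type II otherwise.

\section{Flips}

Let $E$ be an Arveson system. For $0<s<\ell$, the flip $R_{\ell,s}$ is the
unitary operator on $E_\ell$ given by
\[
R_{\ell,s} (xy) = yx \quad \text{for } x \in E_{\ell-s}, \; y \in E_s \, .
\]
Extended periodically in $s$, the flips form a one-parameter group. The group
is measurable and acts on a separable space, so it is strongly continuous.

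\begin{definition}
For $m \ge 1$, $\ell = \frac1{2m}$ and $0<s<\ell$, the unitary operator
$U_{m,s} = U^E_{m,s}$ on $E_1 = (E_\ell \otimes E_\ell)^{\otimes m}$ is
\[
U_{m,s} = ( R_{\ell,s} \otimes \One )^{\otimes m} \, .
\]
\end{definition}

\begin{lemma}\label{flip}
(a) Every morphism $\theta : E \to F$ satisfies
$\theta_1 U^E_{m,s} = U^F_{m,s} \theta_1$.

(b) Every unit $u$ satisfies $U_{m,s} u_1 = u_1$.

(c) $U^{E\otimes F}_{m,s} = U^E_{m,s} \otimes U^F_{m,s}$.

(d) For fixed $m$, $U_{m,s} \to \One$ strongly as $s \to 0$.
\end{lemma}

\begin{proof}
For a single flip, (a), (b), (c) hold by multiplicativity and (d) by strong
continuity. All four pass to finite tensor products.
\end{proof}

The operator $U_{m,s}$ rearranges time as follows. Divide $[0,1)$ into $2m$
\emph{cells} of length $\ell$. Let $A$ be the union of the first, third,
fifth, \dots\ cells, and $J \subset A$ the union of their final segments of
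length $s$. The rearrangement is
\begin{equation}\label{psi}
\psi(x) = \begin{cases}
 x+s & \text{for } x \in A \setminus J, \\
 x+s-\ell & \text{for } x \in J, \\
 x & \text{otherwise.}
\end{cases}
\end{equation}
Thus $[0,1)$ consists of $3m$ intervals, called \emph{pieces}, on each of
which $\psi$ is a translation.

We need some classical facts. A nonzero vector of $H_{r,t}$ is
\emph{decomposable} if it is a product vector in $H_{r,s} \otimes H_{s,t}$ for
every $s \in (r,t)$. We write $\Gamma(\cdot)$ for the symmetric Fock functor
and $\W(h)$ for Weyl operators. These are strongly continuous in $h$, and
\[
\W(f) \W(h) \W(f)^{-1} = e^{-2i \Im \langle f,h \rangle} \W(h) \, ,
\]
the scalar product being linear in $h$.

\begin{myItem}\label{factA}
Two $E_0$-semigroups are cocycle conjugate if and only if their Arveson
systems are isomorphic. Tensor products of semigroups correspond to tensor
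products of systems \cite{Ar03}.
\end{myItem}

\begin{myItem}\label{factB}
An Arveson system has a unit if and only if it has a decomposable vector. In
that case the decomposable vectors span the subsystem generated by the units.
This subsystem is isomorphic to the Fock system $\Gamma(L_2((0,t);K))$, and
$\dim K$ is called the index \cite{Ar97}, \cite[Sect.~6]{Ts04}.
\end{myItem}

\begin{myItem}\label{factC}
The decomposable vectors of the continuous product $\Gamma(L_2((s,t);K))$ are
the nonzero multiples of exponential vectors. Every isomorphism between two
such products is, up to phase factors, of the form $\W(g)\Gamma(b)$, where
$g$ is locally in $L_2$ and $b$ is multiplication by a measurable field of
unitaries $K \to K'$ \cite{AW,Gu}.
\end{myItem}

In particular, the type and the index depend only on the underlying
continuous product, and this product determines a type I system.

\section{An off-white noise in a rotating frame}

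For $k = 1,2,\dots$ put
\[
a_k = k^{-2/3}, \qquad b_k = k^{1/2}, \qquad
c_k(r) = \tfrac12 a_k b_k e^{-b_k|r|} \, .
\]
The Fourier transform of $c_k$ is $k^{1/3}/(k+\lambda^2)$. Hence the operator
$K_k$ of convolution with $c_k$ satisfies $0 \le K_k \le a_k \le 1$. Also,
\begin{equation}\label{cut}
\iint_{x<0<y} c_k^2(x-y) \, dx\,dy = \frac{a_k^2}{16} \, , \qquad
\int c_k^2(r) \, dr = \frac{a_k^2 b_k}4 \, .
\end{equation}
For an interval $I$ let $G_I = \bigoplus_{k\ge1} L_2(I;\C)$, treated as a
real Hilbert space. Let $(X(f))_{f\in G_\R}$ be the centered Gaussian process
with covariance operator $\bigoplus_k (1+K_k)$. Regarding the components
$f_k$ as Fourier coefficients in an angular variable, we get the field
described in the Introduction. Let $\F_{s,t}$ be the $\sigma$-field generated
by $X(f)$, $f \in G_{(s,t)}$.

The covariance operator and its block-diagonal part, relative to
$G_{(-\infty,0)} \oplus G_{(0,\infty)}$, both lie between $1$ and $2$. Their
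difference is Hilbert--Schmidt by \eqref{cut}, since $\sum a_k^2 < \infty$.
By the Feldman--H\'ajek theorem, the law of $X$ is equivalent to the product
of the laws of its past and future. That is, $X$ is an off-white noise.

Let $H_{s,t}$ be the $L_2$ space of the measure class on $\F_{s,t}$. Its
elements are written $\Phi\sqrt\gamma$, where $\gamma$ belongs to the class
and $\Phi \in L_2(\gamma)$. These spaces form a continuous product, and any
measure preserving flow that is continuous in probability and shifts the
$\sigma$-fields turns it into an Arveson system \cite{Ts03}.

Given a sequence $q = (q_k) \in \R^\infty$, put
\[
X^q(f) = X\bigl( (e^{-iq_kt} f_k(t))_k \bigr) \, .
\]
The covariance of $X^q$ is obtained on replacing $c_k(r)$ with
$c_k(r) e^{iq_kr}$. So $X^q$ is stationary, with spectral density
$W(\lambda-q_k,k)$ for $k \ge 1$. It generates the same $\sigma$-fields
$\F_{s,t}$ as $X$. Its time shifts $T^q_u$ give an Arveson system $E^q$, and
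\emph{all $E^q$ have the same underlying continuous product.} The flows $T^q$
commute with one another. The sequence $q_k = vk$ describes a frame rotating
with velocity $v$; in this case we write $E^{(v)}$.

In the rest of the section $m \ge 2$ and $s = m^{-3}$. Put
\[
w_{k,m} = \int_A \int_{[0,1)\setminus A} c_k^2(x-y) \, dy\,dx \, , \qquad
\kappa_m(q) = \sum_k w_{k,m} \sin^2 \frac{q_k s}2 \, .
\]
Adjacent cells give a lower bound for $w_{k,m}$. An upper bound follows from
\eqref{cut}, applied at the $2m-1$ points between the cells:
\begin{equation}\label{wkm}
(2m-1) \frac{a_k^2}{16} \bigl( 1 - e^{-b_k/m} \bigr)^2 \le w_{k,m} \le
(2m-1) \frac{a_k^2}{16} \, .
\end{equation}
In particular, each individual term of $\kappa_m(q)$ tends to $0$ as
$m \to \infty$.

\begin{proposition}\label{gauss}
For every $q$, the operators $U_{m,s}$ of $E^q$ satisfy
\[
U_{m,s} - e^{-\kappa_m(q)} \One \to 0 \quad \text{weakly, as } m \to \infty .
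\]
\end{proposition}

\begin{proof}
Let $C = \bigoplus C_k$ be the covariance operator of $X^q$ on $G_{(0,1)}$.
Put $Of = f \circ \psi$, $C' = OCO^{-1}$ and $D = C'-C = \bigoplus D_k$.

First we estimate $D$. The kernel of $D_k$ is
\[
c_k(\psi x-\psi y) e^{iq_k(\psi x-\psi y)} - c_k(x-y) e^{iq_k(x-y)} \, .
\]
We compare it with
\[
M_k(x,y) = c_k(x-y) e^{iq_k(x-y)}
 \bigl( e^{iq_ks(\One_A(x)-\One_A(y))} - 1 \bigr) \, ,
\]
for which $\iint |M_k|^2 = 8 w_{k,m} \sin^2 (q_ks/2)$. The difference
$D_k-M_k$ vanishes when $x,y$ lie in the same piece, and everywhere
\begin{equation}\label{crude}
| D_k - M_k | \le c_k(\psi x-\psi y) + c_k(x-y) \, .
\end{equation}
Applying \eqref{cut} at the ends of the pieces and of their images, we get
$\iint |D_k-M_k|^2 \le \const \cdot\, m a_k^2$.

If $b_ks \le 1$, this can be improved. By \eqref{crude} and \eqref{cut}, the
pairs with $x \in J$ or $y \in J$ contribute at most
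$\const \cdot\, ms\, a_k^2 b_k$. For the remaining pairs the phases agree, so
\[
| D_k-M_k | = | c_k(\psi x-\psi y) - c_k(x-y) | \le (e^{b_ks}-1) c_k(x-y) \, ,
\]
and they contribute at most $\const \cdot\, m a_k^2 (b_ks)^2$. Therefore
\[
\sum_k \iint |D_k-M_k|^2 \le \const \cdot\, m \sum_k k^{-4/3}
 \min(1,s\sqrt k) \le \const \cdot\, m s^{2/3} \to 0 \, .
\]
The squared Hilbert--Schmidt norm of a complex operator doubles when the
space is treated as real. Thus
\[
\|D\|_\HS = 4 \sqrt{\kappa_m(q)} + o(1) \, , \qquad
\|D_k\|_\HS \to 0 \quad \text{for each } k \, .
\]
Since $\|D_k\| \le a_k \to 0$, it follows that $\|D\| \to 0$. Let $d_j$ be
the eigenvalues of the real operator $C^{-1/2} D C^{-1/2}$. Since
$1 \le C_k \le 1+a_k$, and any fixed finite set of $k$ contributes $o(1)$,
\begin{equation}\label{dj}
\max_j |d_j| \to 0 \, , \qquad
\sum_j d_j^2 = (16+o(1)) \kappa_m(q) + o(1) \, .
\end{equation}

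Second, we compute matrix elements. Let $\gamma_C$ be the Gaussian law with
covariance $C$. Simultaneous diagonalization gives
$\sqrt{\gamma_C\gamma_{C'}} = \Lambda \gamma_{C''}$, where
\[
C'' = 2 \bigl( C^{-1} + C'^{-1} \bigr)^{-1} , \qquad
\Lambda = \prod_j \bigg( \frac{2\sqrt{1+d_j}}{2+d_j} \bigg)^{1/2} .
\]
The logarithm of the $j$-th factor is $-d_j^2/16 + O(|d_j|^3)$. By
\eqref{dj}, $\Lambda - e^{-\kappa_m(q)} \to 0$.

The vectors $e_f = e^{iX^q(f)} \sqrt{\gamma_C}$ span $H_{0,1}$. The operator
$U_{m,s}$ is induced by rearranging the paths of $X^q$ according to $\psi$,
so $U_{m,s}^{-1} e_f = e^{iX^q(Of)} \sqrt{\gamma_{C'}}$. Hence
\[
\langle U_{m,s}^{-1} e_f, e_g \rangle =
\Lambda \exp \bigl( -\tfrac12 \langle C''(Of-g), Of-g \rangle \bigr) \, .
\]
Here $C'' \to C$ in norm. Also $Of \to f$, because $\psi$ preserves Lebesgue
measure and tends to the identity uniformly. So the exponential factor tends
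to $\langle e_f,e_g \rangle$.
\end{proof}

\begin{theorem}\label{thGauss}
There is a constant $c>0$ such that for every $v$ the operators
$U_{m,m^{-3}}$ of $E^{(v)}$ converge weakly to $\exp(-c|v|^{1/3}) \One$. All
$E^q$ are of type III. If $|v|=|v'|$, then $E^{(v)}$ and $E^{(v')}$ are
isomorphic. Otherwise every morphism between them is zero.
\end{theorem}

\begin{proof}
Let $q_k = vk$ and $u = k/m^3$. Then $m a_k^2 = m^{-3} u^{-4/3}$ and
$b_k/m = \sqrt{um}$. By \eqref{wkm} and dominated convergence for Riemann
sums,\footnote{%
 The majorant is $\const \cdot \min(1,u^{-4/3})$.}
\begin{equation}\label{limit}
\kappa_m(q) \to \frac18 \int_0^\infty u^{-4/3} \sin^2 \frac{vu}2 \, du
= c|v|^{1/3} \, .
\end{equation}
Proposition \ref{gauss} gives the weak limit. By Lemma \ref{flip}(b),
$E^{(1)}$ has no unit, and by \ref{factB} the same holds for all $E^q$.
Complex conjugation of the components turns $v$ into $-v$. If
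$|v| \ne |v'|$, then Lemma \ref{flip}(a) gives $\theta_1 = 0$ for every
morphism $\theta$. Since $\|\theta_{s+t}\| = \|\theta_s\| \|\theta_t\|$, all
$\theta_t$ vanish.
\end{proof}

The information missing from the continuous product cannot be supplied by
numbers, or by countable groups, graphs and the like.

\begin{proposition}\label{turb}
No Borel map from $\R^\infty$ to countable structures has the property that
$E^q \cong E^{q'}$ if and only if the images of $q,q'$ are isomorphic.
\end{proposition}

\begin{proof}
The translation action of $l_2$ on $\R^\infty$ is turbulent. Hence a Borel
map to countable structures that sends each orbit into one isomorphism class
sends a comeager set into one class \cite[Ch.~3]{Hj}. So it suffices to check
that the sets $\{ q' : E^{q'} \cong E^q \}$ are $l_2$-invariant and meager.

If $q-q' \in l_2$, then the two covariances on $(0,t)$ differ by an operator
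whose squared Hilbert--Schmidt norm is at most
$2t \sum_k (q_k-q'_k)^2 \int r^2 c_k^2(r)\,dr < \infty$. So $X^q$ and $X^{q'}$
have the same measure classes on bounded intervals, and
$E^q \cong E^{q'}$.\footnote{%
 Algebraically isomorphic Arveson systems are isomorphic; see \cite{Li} or
 \cite[Sect.~6]{Su}.}

Now fix $q$, and let $m$ run over a subsequence along which
$\kappa_m(q) \to \kappa \in [0,\infty]$. If $E^{q'} \cong E^q$, then
$\kappa_m(q') \to \kappa$ by Proposition \ref{gauss}. Take $v$ such that
$c|v|^{1/3} \ne \kappa$. The functions $\kappa_m$ are continuous, so the
condition $\liminf_m \bigl| \kappa_m(q') - c|v|^{1/3} \bigr| = 0$ defines a
$G_\delta$ set. By \eqref{limit} this set contains every $q'$ with
$q'_k = vk$ for large $k$. It is therefore dense, and it misses the class of
$q$.
\end{proof}

\section{A black noise in a rotating frame}

A \emph{noise} consists of $\sigma$-fields $\F_{s,t}$ on a probability space,
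and a measure preserving flow, continuous in probability, that shifts them.
It is required that $\F_{r,s}$ and $\F_{s,t}$ are independent and generate
$\F_{r,t}$. The spaces $L_2(\F_{0,t})$ then form an Arveson system. A
nontrivial noise is \emph{black} if all units of this system consist of
constant functions, that is, if the system is of type II$_0$; see
\cite{Ts04}.

Let $\T = \R/\Z$, and let $\|\theta\|$ be the distance from $\theta$ to $0$
in $\T$. A \emph{configuration} is a locally finite subset of the cylinder
$\R \times \T$. A point $p$ lies \emph{over} $S \subset \R$ if its time
coordinate $t(p)$ belongs to $S$. Distances between laws are taken in total
variation.

Call a Borel set $G$ of pairs $(p,p')$ of points an
\emph{$(a,\ell)$-relation} if $0 < t(p')-t(p) < \ell$ on $G$, and all sections
of $G$, in either variable, have area $a$. We write
$G(p) = \{ p' : (p,p') \in G \}$.

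\begin{lemma}\label{poisson}
For all $\rho,L,\eps>0$ there is $\ell_0>0$ with the following property. Let
$0 < a \le \ell \le \ell_0$, define $\rho'$ by
$\rho'(1-e^{-\rho'a}) = \rho$, and let $\Pi$ be a Poisson configuration of
intensity $\rho'$. Let one or two $(a,\ell)$-relations $G_i$ and a Borel set
$S \subset [-L,L]$ be given. In the case of two relations, assume that
$G_1(p) \cap G_2(p) = \emptyset$ for all $p$ over $S$. Then the joint law
over $S$ of the configurations
\[
\Xi_i = \{ p \in \Pi : \Pi \cap G_i(p) \ne \emptyset \}
\]
is within $\eps$ of the law of independent Poisson configurations of
intensity $\rho$.
\end{lemma}

\begin{proof}
Treat $(\Xi_i)$ over $S$ as a single point process with marks $i$. By Mecke's
formula, each $\Xi_i$ has intensity exactly $\rho$. Note that
$\rho'^2a \to \rho$ and $\rho'a \to 0$ as $a \to 0$.

Let $N$ be the number of marked points over an interval of length $h$. Two
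distinct marked points come from two pairs of points of $\Pi$. These pairs
cannot coincide as sets, because of the time order and the disjointness of
sections. So they involve four or three points of $\Pi$, and
\[
\Ex N(N-1) \le \const \cdot ( \rho'^4a^2h^2 + \rho'^3a^2h )
\to \const \cdot\, \rho^2h^2 \quad \text{as } a \to 0 \, .
\]
The law of a point process on the event $N=1$ is its intensity measure minus
a measure of mass $\Ex(N; N\ge2) \le \Ex N(N-1)$. The same applies to the
Poisson process. So, over the interval, the two laws are within
$\const \cdot\, \rho^2h^2 + o(1)$ of each other.

Cut $[-L,L]$ into $2L/h$ intervals of length $h$, and remove from each its
final segment of length $\ell$. Over the remaining intervals, both processes
have independent restrictions. The expected number of points over the removed
segments is at most $4\rho L\ell/h$. So the distance between the laws is at
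most $\const \cdot\, L\rho^2h + o(1)$ as $\ell \to 0$, uniformly in $G_i$ and
$S$. It remains to choose $h$, and then $\ell_0$.
\end{proof}

Fix an arbitrary Arveson system $E$ (possibly the trivial one) and a dense
sequence $(\xi_i)$ in $E_1$. Our noise will be built from the thinning maps
\begin{gather*}
\phi_n(\Pi) = \{ p \in \Pi : \Pi \cap (p+B_n) \ne \emptyset \} \, , \\
B_n = \{ (t,\theta) : (1-\eta_n)\ell_n < t < \ell_n, \;
 \|N_n\theta\| < \eta_n \} \, .
\end{gather*}
The area of $B_n$ is $2\eta_n^2\ell_n$, whatever the positive integer $N_n$.
The parameters are chosen recursively, starting with $\rho_1 = m_0 = 1$.

Given $\rho_n$, put $\eta_n = 1/(4n\rho_n)$. Choose an integer
$m_n \ge 2m_{n-1}$ so large that $\ell_n = 1/(2m_n)$ satisfies
\begin{equation}\label{sparse}
m_{n-1} \rho_n \ell_n \le 1/n \, ,
\end{equation}
and Lemma \ref{poisson} applies with $\rho=\rho_n$, $L=n$, $\eps=2^{-n}$,
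$\ell=\ell_n$ and $a = 2\eta_n^2\ell_n$. Let $\rho_{n+1}$ be the
corresponding $\rho'$.

Next choose $\delta_n \in (0,\ell_n)$ so small that
\begin{equation}\label{Esmall}
\| U^E_{m_n,s} \xi_i - \xi_i \| \le 1/n \quad \text{for } i \le n, \;
s \le \delta_n
\end{equation}
(see Lemma \ref{flip}(d)), and that a Poisson configuration of intensity
$\rho_{n+1}$ is \emph{regular} with probability at least $1-1/n$. Regularity
means that its points over $[0,2]$ satisfy the following two conditions.
\begin{itemize}
\item No time coordinate is within $\delta_n$ of $\ell_n\Z$.
\item No difference of two distinct points is within $\delta_n$ of the
 boundary of any of the sets $B_1,\dots,B_{n-1}$ and
 $((1-\eta_n)\ell_n,\ell_n) \times \T$.
\end{itemize}
Finally, choose an integer $N_n \ge n/\delta_n$. We put
$r_n = \sum_{j\ge n} \ell_j \le 2\ell_n$.

For a given $K$, let $\Pi_K$ be Poisson of intensity $\rho_K$, and
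$\Pi_n = \phi_n(\Pi_{n+1})$ for $n<K$. By Lemma \ref{poisson}, starting at
$K+1$ instead of $K$ changes the law of $\Pi_K$ over $[-K,K]$ by at most
$2^{-K}$. Hence the law of $(\Pi_1,\dots,\Pi_n)$ over any bounded interval
converges as $K \to \infty$. Kolmogorov's theorem gives a random sequence
$(\Pi_n)_{n\ge1}$ such that $\Pi_n = \phi_n(\Pi_{n+1})$ for all $n$, and:

\begin{myItem}\label{near}
Over $[-n,n]$, the law of $\Pi_n$ is within $2^{1-n}$ of the Poisson law of
intensity $\rho_n$.
\end{myItem}

The law of the sequence is invariant under all translations of the cylinder
and under the reflection $\theta \mapsto -\theta$.

Let $\F^n_{s,t}$ be generated by $\Pi_n$ over $(s,t-r_n)$. These
$\sigma$-fields increase with $n$; let $\F_{s,t}$ be generated by all of
them. When we start at level $K \ge n$, the part of $\Pi_n$ over $(s,t-r_n)$
is a function of $\Pi_K$ over $(s,t)$. So $\F^n_{r,s}$ and $\F^n_{s,t}$ are
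independent, and this persists in the limit. Thus $\F_{r,s}$ and $\F_{s,t}$
are independent.

They also generate $\F_{r,t}$. Indeed, an event of $\F^j_{r,t}$ is determined
by $\Pi_n$ over $(r,t-r_n)$ for every $n \ge j$. By \eqref{sparse} and
\ref{near}, the probability that $\Pi_n$ has a point over $[s-r_n,s]$ tends to
$0$. So the event is a limit of events of $\F^n_{r,s} \vee \F^n_{s,t}$.

For every $v \in \R$, translations by the vectors $(u,vu)$, $u \in \R$, turn
this one family $(\F_{s,t})$ into a noise, nontrivial by \ref{near}. Denote
its Arveson system by $F^v$. Let $P$ be the projection of $L_2(\F_{0,1})$
onto the constants.

\begin{proposition}\label{black}
Let $\sigma>0$ and $s_n = \sigma/N_n$. The operators $U_{m_n,s_n}$ of $F^v$
converge weakly to $\One$ if $\sigma v \in \Z$, and to $P$ otherwise.
\end{proposition}

\begin{proof}
Let $n$ be so large that $(1+|v|)s_n < \delta_n$. Write $U = U_{m_n,s_n}$ and
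take the corresponding $A$ and $\psi$ from \eqref{psi}. The map
\[
g(t,\theta) = \bigl( \psi(t), \, \theta + v(\psi(t)-t) \bigr)
\]
is a measure preserving bijection of the cylinder and preserves
$[0,1) \times \T$.

The space $L_2(\F_{0,1})$ is spanned by the random variables
$\Phi = \exp \bigl( i \sum_{p\in\Pi_j} f(p) \bigr)$, where $j \ge 1$ and $f$
is real, continuous and compactly supported over $(0,1-r_j)$. For $n \ge j$
write $\Phi = \Phi_n(\Pi_n)$, where $\Phi_{n+1} = \Phi_n \circ \phi_n$. The
function $\Phi_n$ depends only on the points over $(0,1-r_n)$.

First we show that
\begin{equation}\label{move}
U\Phi - \Phi_{n+1}(g^{-1}\Pi_{n+1}) \to 0 \quad \text{in } L_2 \, .
\end{equation}
Let $Z$ be the union of the final segments of length $r_{n+1}$ of all pieces
(a shorter piece is taken whole). Let $\Phi^\circ$ be $\Phi_{n+1}$ preceded by
deletion of the points over $Z$. Then $\Phi^\circ(\Pi_{n+1})$ is a function
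of $3m_n$ configurations, each measurable with respect to the $\sigma$-field
of one piece. The operator $U$ translates each of them, so
$U \Phi^\circ(\Pi_{n+1}) = \Phi^\circ(g^{-1}\Pi_{n+1})$. The probability that
$\Pi_{n+1}$ has a point over $Z \cup \psi(Z)$ is at most
$6m_n r_{n+1} \rho_{n+1} + 2^{-n}$. This tends to $0$ by \eqref{sparse},
which proves \eqref{move}.

By \ref{near} we may now replace $\Pi_{n+1}$ with a Poisson configuration
$\Pi$ of intensity $\rho_{n+1}$. If $\Pi$ is regular, then $g^{-1}$ moves its
points over $A$ by the vector $-(s_n,vs_n)$ and fixes its other points. Let
$\tilde g$ rotate the part of the cylinder over $A$ by $vs_n$, without
changing time, and fix the rest. Consider the relations
\[
G_1 = \{ (p,p') : p'-p \in B_n \} \, , \qquad
G_2 = \{ (p,p') : \tilde g^{-1}p' - \tilde g^{-1}p \in B_n \}
\]
and the configurations $\Xi_1,\Xi_2$ of Lemma \ref{poisson}. For regular
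$\Pi$, the displacement in time does not affect membership of differences in
$B_n$. So, over $[0,1)$,
\[
\phi_n(\Pi) = \Xi_1 \, , \qquad \phi_n(g^{-1}\Pi) = g^{-1}\Xi_2 \, .
\]

Suppose that $\sigma v \in \Z$. Then $G_1=G_2$, since $N_nvs_n = \sigma v$. By
regularity, $g^{-1}$ does not affect membership of differences in
$B_j,\dots,B_{n-1}$ either. Therefore
$U\Phi - \Phi_j(g^{-1}\Pi_j) \to 0$ in $L_2$. Since $g$ tends to the identity
uniformly and $f$ is continuous, $U\Phi \to \Phi$.

Suppose that $\sigma v \notin \Z$, and let $n$ be so large that
$\|\sigma v\| \ge 2\eta_n$. Let $S$ be obtained from $[0,1-\ell_n)$ by
removing the initial segment of length $\eta_n\ell_n$ of every cell. If $p$
lies over $S$ and $p' \in G_1(p)$, then $p$ and $p'$ lie over adjacent cells,
so exactly one of them lies over $A$. Hence $\tilde g^{-1}$ changes $N_n$
times their angular difference by $\pm\sigma v$, and $p' \notin G_2(p)$. So
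Lemma \ref{poisson} applies over $S$. The expected number of points of $\Xi_i$
over $[0,1) \setminus S$ is at most $\rho_n(\eta_n+\ell_n) \to 0$.

Thus, over $[0,1)$, the law of $(\Xi_1,\Xi_2)$ is within $o(1)$ of the law of
two independent Poisson configurations of intensity $\rho_n$. The same holds
for $(\Xi_1,g^{-1}\Xi_2)$, since $g$ preserves measure. For two of our random
variables $\Phi,\Phi'$ we get, using \ref{near},
\[
\Ex ( \overline{\Phi'} \, U\Phi ) =
\Ex \bigl( \overline{\Phi'_n(\Xi_1)} \, \Phi_n(g^{-1}\Xi_2) \bigr) + o(1)
\to \overline{\Ex\Phi'} \; \Ex\Phi \, . \qedhere
\]
\end{proof}

\begin{theorem}\label{thBlack}
All the noises constructed above are black. The systems $E \otimes F^v$ have
the same underlying continuous product, and
$E \otimes F^v \cong E \otimes F^{v'}$ if and only if $|v|=|v'|$. In
particular, the noises with $v \ge 0$ are pairwise non-isomorphic.
\end{theorem}

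\begin{proof}
By \eqref{Esmall}, $U^E_{m_n,s_n} \to \One$ strongly for every $\sigma$. By
Lemma \ref{flip}(c), the operators $U_{m_n,s_n}$ of $E \otimes F^v$ therefore
tend weakly to $\One$ if $\sigma v \in \Z$, and to $\One \otimes P \ne \One$
otherwise.

Let $|v|>|v'|$. Take $\sigma = 1/|v|$ if $v' \ne 0$, and $\sigma = 1/(2|v|)$
if $v'=0$. Exactly one of $\sigma v$, $\sigma v'$ is an integer, so the two
systems are not isomorphic by Lemma \ref{flip}(a). The reflection
$\theta \mapsto -\theta$ turns $v$ into $-v$.

By Lemma \ref{flip}(b) and Proposition \ref{black} with $\sigma = 1/2$, every
unit $u$ of $F^1$ satisfies $Pu_1 = u_1$. Hence it consists of constants. By
\ref{factB} the same is true for all $F^v$.
\end{proof}

\section{A continuous product with no shifts}

In this section every time translation can be combined with a suitable
rotation to give a symmetry, but the rotations cannot be chosen coherently.

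\begin{lemma}\label{mu}
There are a measure $\mu$ on $\R \times \T$, whose projection to $\R$ is
Lebesgue measure, and a Borel set $S$ of full $\mu$-measure, such that:

(a) for every $u \in \R$ there is $a \in \T$ such that the translate of $\mu$
by $(u,a)$ is equivalent to $\mu$;

(b) for every Lipschitz function $\vartheta : \R \to \R$, the set of $x$ with
$(x, \vartheta(x) \bmod 1) \in S$ is Lebesgue null.
\end{lemma}

\begin{proof}
Put $M_k = 2^{k^2}$ and $\zeta(x) = \sum_{k\ge1} \{ kM_kx \} / M_k$, where
braces denote the fractional part. Let $Y_k$ be independent random integers,
$Y_k = j$ with probability proportional to $e^{-|j|/k}$. Let $\mu_x$ be the
law of $\zeta(x) + \sum_k Y_k/M_k$ modulo $1$, and
$\mu(dx\,d\theta) = dx \, \mu_x(d\theta)$.

The Hellinger distance between the laws of $Y_k$ and $Y_k+1$ is $O(1/k)$. By
Kakutani's theorem, adding any fixed sequence of zeros and ones to $(Y_k)$
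gives an equivalent law. Also,
$\zeta(x)+\zeta(u)-\zeta(x+u) = \sum_k e_k/M_k$ with $e_k \in \{0,1\}$. So
$\mu_x$ rotated by $\zeta(u)$ is equivalent to $\mu_{x+u}$, which gives (a).

Put $v_n = n(n+1)/2$ and
\[
S = \{ (x,\theta) : \| M_n(\theta-v_nx) \| \to 0 \} \, .
\]
For $\theta = \zeta(x) + \sum_k Y_k/M_k$ we have
$\| M_n(\theta-v_nx) \| \le \sum_{k>n} (1+|Y_k|) M_n/M_k$. Almost surely
$|Y_k| \le k^2$ for large $k$, so $S$ has full measure.

If $\vartheta$ is Lipschitz and $n$ is large, the derivative of
$M_n(v_nx-\vartheta(x))$ lies between $\frac12 M_nv_n$ and $\frac32 M_nv_n$.
So on any unit interval this function is within $\eps$ of $\Z$ on a set of
measure at most $\const \cdot\, \eps$. Fatou's lemma gives (b).
\end{proof}

To a point $p = (\tau,\theta)$ of the cylinder we attach the function
\[
f_p(x) = \frac{ e^{2\pi i\theta} }{ (x-\tau)^2 } \quad \text{for } x>\tau \, ,
\qquad f_p(x) = 0 \quad \text{for } x \le \tau \, .
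\]
Let $\Gamma_{s,t} = \Gamma(L_2(s,t))$, and let $\nu_{s,t}$ be $e^{t-s}$ times
the law of the Poisson configuration of intensity $\mu$ over $(s,t)$. We put
\[
H_{s,t} = L_2(\nu_{s,t}; \Gamma_{s,t})
\]
and define the product of $\xi \in H_{r,s}$ and $\xi' \in H_{s,t}$ by
\[
(\xi\xi')(\omega \cup \omega') = \xi(\omega) \otimes
\W(f_{p_1}|_{(s,t)}) \cdots \W(f_{p_n}|_{(s,t)}) \, \xi'(\omega') \, .
\]
Here $p_1,\dots,p_n$ are the points of $\omega$ in the order of time. The
multiplication is unitary. It is associative, because Weyl operators
factorize over adjacent intervals. The empty configuration has mass $1$, so
the Fock continuous product $(\Gamma_{s,t})$ is embedded in $(H_{s,t})$.

For an interval $I$ and $h \in L_2(I)$, let $V_I(h)$ be the operator on $H_I$
equal to $\W(h)$ on $\Gamma_I$ and to $0$ on the orthogonal complement. If
$I \subset (s,t)$, it acts on $H_{s,t}$ through the multiplication. The result
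vanishes at configurations $\omega$ having a point over $I$, and at other
$\omega$ it is
\begin{equation}\label{V}
(V_I(h)\xi)(\omega) = \exp \Bigl( -2i \sum_{p\in\omega}
\Im \langle f_p,h \rangle \Bigr) \W(h) \xi(\omega) \, .
\end{equation}

These operators can read the angle of a point. Given a small $\eps>0$, let
$x$ run over the numbers $s, s+\eps^2, s+2\eps^2, \dots$ smaller than
$t-2\eps$. Put $I_x = (x+\eps,x+2\eps)$ and $h_x = 2\eps \One_{I_x}$. Let
$Q_x$ be multiplication by the indicator of the event that the earliest point
of $\omega$ lies over $[x,x+\eps^2)$. For $p = (\tau,\theta)$ over this
interval, $\langle f_p,h_x \rangle \to e^{-2\pi i\theta}$ as $\eps \to 0$,
while $\|h_x\| \to 0$. So \eqref{V} and bounded convergence give, for every
$z \in \C$, the strong limit
\begin{equation}\label{read}
\sum_x Q_x V_{I_x}(zh_x) \to \One_{\omega\ne\emptyset} \,
\exp \bigl( -2i \Im (z e^{-2\pi i\theta_1}) \bigr) \, ,
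\end{equation}
where $\theta_1$ is the angle of the earliest point of $\omega$.

\begin{lemma}\label{dec}
The decomposable vectors of $H_{s,t}$ span $\Gamma_{s,t}$.
\end{lemma}

\begin{proof}
Exponential vectors are decomposable and span $\Gamma_{s,t}$. Conversely, let
$\xi$ be decomposable, $\|\xi\|=1$. The operators $Q_x$ and $V_{I_x}(zh_x)$
act on disjoint time intervals, so
\[
\langle \xi, Q_x V_{I_x}(zh_x) \xi \rangle =
\langle \xi, Q_x\xi \rangle \langle \xi, V_{I_x}(zh_x)\xi \rangle \, .
\]
The last factor tends to $1$ uniformly in $x$ as $\eps \to 0$. Indeed, by
compactness we may assume that $x \to x_0$; almost every $\omega$ has no point
over $x_0$, and \eqref{V} applies. Summing over $x$ and using \eqref{read},
\[
\int_{\omega\ne\emptyset} \Bigl( 1 - \exp \bigl( -2i \Im
(ze^{-2\pi i\theta_1}) \bigr) \Bigr) \|\xi(\omega)\|^2 \, d\nu_{s,t} = 0 \, .
\]
The real part of the bracket is nonnegative, and it cannot vanish for both
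$z=1$ and $z=i$. So $\xi \in \Gamma_{s,t}$.
\end{proof}

\begin{theorem}\label{thNone}
The continuous product $(H_{s,t})$ is isomorphic to each of its translates.
It is not isomorphic to the underlying product of any Arveson system.
\end{theorem}

\begin{proof}
Given $u$, take $a$ from Lemma \ref{mu}(a). Translate configurations by
$(u,a)$, inserting the square root of the Radon--Nikodym derivative at each
point. On Fock spaces use the map $h \mapsto e^{2\pi ia} h(\cdot-u)$, which
sends $f_p$ to $f_{p+(u,a)}$. This is an isomorphism onto the translate by
$u$.

Assume now that the product underlies an Arveson system. We get multiplicative
unitaries $T_u : H_{s,t} \to H_{s+u,t+u}$. By Lemma \ref{dec} and
\ref{factB}, they preserve $(\Gamma_{s,t})$ and make it isomorphic to a Fock
system. By \ref{factC}, they are conjugate on $(\Gamma_{s,t})$ to the usual
shifts by an automorphism of the form $\W(g)\Gamma(b)$, up to phases. Here
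$b : \R \to \C$ is a Borel function, $|b|=1$. Thus, for $I \subset (0,1)$ and
$h \in L_2(I)$,
\begin{equation}\label{cov}
T_u V_I(bh) T_u^{-1} = \chi_u(h) \, V_{I+u} \bigl( b \, h(\cdot-u) \bigr) \, ,
\end{equation}
where the scalar $\chi_u(h)$ is continuous in $h \in L_2(0,1)$, and
$\chi_u(0)=1$.

\emph{First, $T_u$ moves points to points.} The projections $V_I(0)$
determine the number of points of $\omega$. So $T_u$ maps the one-point
subspace $L_2(\mu|_{(0,1)\times\T}; \Gamma_{0,1})$ of $H_{0,1}$ onto that of
$H_{u,u+1}$. Consider the von Neumann algebra generated by the $V_I(h)$ on
this subspace. It contains multiplications by functions of $\tau$, and by
\eqref{read} those by functions of $\theta$. By \eqref{V} it acts fiberwise,
and irreducibly in each fiber. So its center is $L_\infty(\mu)$. The same
holds over $(u,u+1)$, and $T_u$ carries one center onto the other.

Consequently $T_u$ is given by a nonsingular isomorphism
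$p = (\tau,\theta) \mapsto p' = (\tau+u,\theta')$ and unitaries between the
fibers. For almost every $p$ we have $p' \in S$, and \eqref{cov} holds between
the fibers at $p$ and $p'$ for all $I$ with rational ends to the right of
$\tau$ and all $h \in L_2(I)$. As $\|h\| \to 0$, the Weyl operators on both
sides tend to $\One$. So
$\exp ( 2i \Im \langle \Delta,h \rangle ) \to 1$, where
\[
\Delta = \overline b f_p - (\overline b f_{p'})(\cdot+u) \, .
\]
It follows that $\Delta \in L_2(\tau,1)$; otherwise there would be arbitrarily
small $h$ with $\Im \langle \Delta,h \rangle = \pi/2$. For $\tau<1/2$ we get
\begin{equation}\label{germ}
\int_0^{1/2} \bigl| b(\tau+u+r) - e^{2\pi i(\theta'-\theta)} b(\tau+r)
\bigr|^2 \, \frac{dr}{r^4} < \infty \, , \qquad (\tau+u,\theta') \in S \, .
\end{equation}

Given $p$ and $u$, at most one $\theta'$ satisfies the Borel condition
\eqref{germ}. Hence $\theta'$ is a Borel function on a Borel set of pairs
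$(p,u)$. By Fubini's theorem we may fix $p$ such that $\theta'$ exists for
almost all $u$. Write $x = \tau+u$, $z(x) = e^{2\pi i\theta'}$ and
$y(r) = e^{-2\pi i\theta} b(\tau+r)$.

\emph{Second, $z$ is Lipschitz on a set of positive measure.} Choose a compact
set $K$ of positive measure on which $z$ is continuous and the integral in
\eqref{germ} is bounded. Let $x, x+d \in K$, where $d>0$ is small. With errors
measured in root mean square over $r \in (0,d)$, we have
\[
b(x+d+r) = z(x+d) y(r) + O(d^{3/2}) = z(x) y(d+r) + O(d^{3/2}) \, .
\]
Therefore
\[
\frac{z(x+d)}{z(x)} = w(d) + O(d^{3/2}) \, , \quad \text{where }
w(d) = \frac1d \int_0^d \frac{y(d+r)}{y(r)} \, dr
\]
does not depend on $x$. For every small $d$ there is $x$ such that $x$, $x+d$
and $x+2d$ all lie in $K$. Hence $w(d) \to 1$ as $d \to 0$, and
$w(2d) = w(d)^2 + O(d^{3/2})$. That is,
\[
\frac{\ln w(2d)}{2d} - \frac{\ln w(d)}d = O(d^{1/2}) \, .
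\]
Doubling $d$ until it reaches a fixed small size, we see that
$\ln w(d) = O(d)$. So $|z(x+d)-z(x)| \le \const \cdot\, d$ for $x,x+d \in K$.

On a short portion of $K$ of positive measure, $\theta'$ thus lifts to a real
Lipschitz function, which extends to $\R$. Over this portion its graph lies
in $S$, contrary to Lemma \ref{mu}(b).
\end{proof}

\section{$E_0$-semigroups and their ranges}

In Sections 2 and 3 the spaces are defined also for unbounded intervals, and
the flow gives unitaries $T_t : H_{0,\infty} \to H_{t,\infty}$. The formula
\[
\alpha_t(Y) = \One \otimes T_t Y T_t^{-1} \quad \text{on }
H_{0,\infty} = H_{0,t} \otimes H_{t,\infty}
\]
defines an $E_0$-semigroup whose Arveson system is $(H_{0,t})$
\cite[Th.~1.5]{Ts03}. The range of $\alpha_t$ is
$\One \otimes \B(H_{t,\infty})$, whatever the flow. We say that
$E_0$-semigroups of $\B(H)$ have \emph{the same ranges} if their ranges
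coincide at every $t \ge 0$.

\begin{theorem}\label{main}
(a) In each of the types II$_0$, II$_1$, \dots, II$_\infty$ and III there is a
continuum of mutually commuting $E_0$-semigroups with the same ranges, no two
of which are cocycle conjugate.

(b) For every $E_0$-semigroup $\alpha$ there are mutually commuting
$E_0$-semigroups $\beta^v$ ($v \ge 0$) of type II$_0$ with the same ranges,
such that no two of the semigroups $\alpha \otimes \beta^v$ are cocycle
conjugate.

(c) There is a family of $E_0$-semigroups $(\alpha^q)_{q\in\R^\infty}$ with
the same ranges on which cocycle conjugacy is not classifiable by countable
structures.
\end{theorem}

\begin{proof}
We use \ref{factA} throughout. Item (b) is Theorem \ref{thBlack}, applied to
the Arveson system $E$ of $\alpha$. Item (c) is Proposition \ref{turb}. For
type III, item (a) follows from Theorem \ref{thGauss}.

For type II$_n$, take in (b) a Fock system $E$ of index $n$ (the trivial
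system if $n=0$). By Lemma \ref{flip}(b), every unit of $E \otimes F^1$ is
fixed at time $1$ by the weak limit $\One \otimes P$. So the units generate
exactly the proper subsystem $E \otimes 1$, and $E \otimes F^1$ is of type
II$_n$. By \ref{factB} and \ref{factC}, so are all $E \otimes F^v$.
\end{proof}

\begin{example}\label{exLi}
The last assertion of \cite[Cor.~7.7]{Li} is that two Arveson systems $E,E'$
are isomorphic whenever some unitary $E_1 \to E'_1$ carries
$\B(E_t) \otimes \One$ onto $\B(E'_t) \otimes \One$ for a dense set of
$t \in (0,1)$. For $E^{(0)}$ and $E^{(1)}$, the identity operator of $H_{0,1}$
does so for all $t$. Yet there is no nonzero morphism between these systems.
\end{example}

\begin{example}
If only finitely many $q_k$ are nonzero, then $E^q \cong E^{(0)}$, by the
proof of Proposition \ref{turb}. So the velocity is detected by the field as a
whole, although rotating any finite number of its Fourier components has no
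effect on the Arveson system.
\end{example}

\begin{example}
Suppose that two of the black noises of Sect.~3, with $|v| \ne |v'|$, are
subnoises of one noise. Conditional expectation gives a morphism
$F^v \to F^{v'}$. By Lemma \ref{flip}(a) and Proposition \ref{black}, at time
$1$ it intertwines $\One$ with $P$, so it has rank one. Thus the two noises are
independent in every such joining, although their families of $\sigma$-fields
are isomorphic.
\end{example}

\end{document}
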